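# Improved Turbo Message Passing for Compressive Robust Principal Component Analysis: Short Proofs of State Evolution and Global Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Ma and Yuan proved two theorems on improved turbo message passing (ITMP) for compressive robust principal component analysis. The first gives the state evolution of the algorithm under a decoupling assumption. The second gives a sufficient condition for this evolution to converge to zero from every initial point. We present short proofs of both. For the first, we obtain the correlation between the noise and the low-rank denoiser by differentiating a polynomial in the noise level. For the second, we compare each trajectory with one explicit curve that does not depend on the sampling ratio. The proofs also give more: the low-rank matrix need not be rotationally invariant, and global convergence is equivalent to a single scalar inequality.

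## I. Introduction

Many data matrices are the sum of a low-rank part $L$ and a sparse part $S$. Robust principal component analysis separates the two [2]. In its compressive form (CRPCA), only the measurements

$$
y=A\operatorname{vec}(L+S)+w \tag{1}
$$

are available, where $A$ is a wide matrix and $w$ is noise. Convex programs [3] and greedy methods [4] have been developed for this problem.

The ITMP algorithm of He, Ma and Yuan [1] exchanges messages among a linear, a sparse and a low-rank denoiser. Its analysis has two main results: a state evolution (SE) for the mean-square errors (MSEs) [1, Theorem 1], and a sufficient condition for global convergence of the SE [1, Theorem 2]. We reprove both without using any lemma of [1]. The contributions are as follows.

- **Contribution 1** *(State evolution).* The main difficulty is the correlation between a spectral denoiser and non-Gaussian input noise. For polynomial denoisers, we write this correlation as a fixed linear combination of spectral moments at several noise levels. Its concentration and universality then follow from those of the spectrum, and the product rule gives its value.
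- **Contribution 2** *(Convergence analysis).* We show that the SE converges globally if and only if $P(u)+Q(u)<\alpha u$ for all $u>0$. Here $\alpha$ is the sampling ratio, and $P$ and $Q$ each depend on one denoiser only. The condition of [1] implies this inequality in a few lines.

### A. Prior Work Related to Contribution 1

The closest work is [1], to which the transfer functions below are due. Its treatment of the low-rank denoiser differentiates the singular value decomposition and applies the unbiased risk formula of [7]. It then establishes Lipschitz bounds, uses the Gaussian Poincaré inequality, and passes to non-Gaussian noise by Haar rotations and a Wasserstein matching. We keep the two random matrix inputs of that proof, namely the limiting spectrum [18] and the norm bound [19]. The other steps are replaced by the argument in Appendix A.

Reading an overlap from the derivative of a trace is the classical Hellmann–Feynman device. Spectral denoisers for rectangular matrices of extensive rank are studied in [8], [9]. Semerjian [10] uses polynomial estimators and discusses universality for symmetric matrices. Non-Gaussian noise is also the subject of the recent preprint [12], with which we have not compared our argument. Our calculation for the linear denoiser is the standard one for orthogonal and vector approximate message passing [5], [6].

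As in [1], the SE is conditional on a decoupling assumption, which we do not prove for the actual iterates. A related Gaussian equivalence, for the problem without a sensing matrix, is stated as a conjecture in [11].

### B. Prior Work Related to Contribution 2

Following [13], the proof in [1] constructs two implicit fixed-point curves and studies their dependence on $\alpha$. It then divides the state space into three regions and shows that one of them is invariant. We need no regions, and we use one explicit curve.

Comparison with a decreasing orbit is a standard tool for monotone maps. It appears in small-gain theory [14], [15], as does the idea of a path of points that the map decreases [16]. Our addition is the explicit path for this SE, which serves for every $\alpha$. An exact recovery condition for an SE without a sensing matrix, with Bayes-optimal denoisers, is given in [11, Theorem 1]. The additive form of our criterion parallels the addition of statistical dimensions in convex demixing [17].

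### C. Organization and Notation

Section II recalls the algorithm, and Section III proves the SE. Section IV proves global convergence and can be read independently. Two lemmas are proved in the appendices.

We identify $n_1\times n_2$ matrices with vectors in $\mathbb R^n$, where $n=n_1n_2$. We write

$$
\langle U,V\rangle=\frac1n\sum_{i,j}U_{ij}V_{ij},\qquad |U|^2=\langle U,U\rangle,
$$

and $\|\cdot\|$ for the operator norm. If $Y=\sum_i\sigma_iu_iv_i^T$ is a singular value decomposition and $f(0)=0$, then $f(Y)=\sum_if(\sigma_i)u_iv_i^T$. Limits of random quantities are in probability. Inequalities in $\mathbb R^2$ are componentwise.

## II. Improved Turbo Message Passing for CRPCA

### A. System Model

In (1), $A$ is $m\times n$ and $w\sim\mathcal N(0,\sigma_w^2I_m)$ with $\sigma_w\ge0$. The variables $L,S,A,w$ are independent, and $X=L+S$. We take $n_1\le n_2$ and let $n\to\infty$ with $m/n\to\alpha\in(0,1]$ and $n_1/n_2\to\beta\in(0,1]$.

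### B. Overall Algorithm

ITMP maintains estimates $W_S$ and $W_L$, both initially zero. Each iteration has two steps.

*1) Linear denoiser.* Let $W=W_S+W_L$ have error variance $v$. The extrinsic linear minimum-MSE estimate is

$$
W_X=W+q^{-1}M(y-AW),\qquad M=A^T(vAA^T+\sigma_w^2I)^{+},\qquad q=\tfrac1n\operatorname{tr}(MA), \tag{2}
$$

where $+$ denotes the pseudoinverse.

*2) Sparse and low-rank denoisers.* Their inputs are

$$
R_S=W_X-W_L,\qquad R_L=W_X-W_S. \tag{3}
$$

For $Z\in\{S,L\}$, write $R=R_Z$ and let $D=\mathcal D_Z(R)$ be the denoised matrix. The new estimate is

$$
W_Z=\hat c\,(D-\hat aR),\qquad \hat a=\frac{\langle R-Z,D\rangle}{\langle R-Z,R\rangle},\qquad \hat c=\frac{\langle D-\hat aR,R\rangle}{|D-\hat aR|^2}. \tag{4}
$$

These are the empirical coefficients analyzed in [1]. Any coefficients with the same limits give the same asymptotic MSEs. The variance supplied to each denoiser is the limiting MSE of its input. We write $E_Z=W_Z-Z$ for $Z\in\{X,S,L\}$.

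## III. Asymptotic Performance Analysis

### A. Preliminaries

**Assumption 1 (Decoupling).** In each iteration, the inputs (3) are modeled as

$$
R_S=S+\sqrt{v_S}\,N_S,\qquad R_L=L+\sqrt{v_L}\,N_L,
$$

where $v_S$ and $v_L$ are the limiting MSEs of those inputs. Each of $N_S,N_L$ has i.i.d. entries of mean zero and variance one, with a law that does not depend on $n$. The variables $S,L,N_S,N_L,A,w$ are independent.

This is [1, Assumptions 1 and 2], with the independence used there made explicit; see Lemma 1 and the proof of Lemma 3 in that paper.

**Assumption 2 (Regularity).**

1. The entries of $S$ are i.i.d. The denoiser $\mathcal D_S$ applies a measurable function $\eta$ entrywise. For some $k\ge1$, we have $|\eta(x)|\le C(1+|x|^k)$, and the entries of $S$ and $N_S$ have finite $2k$-th moments.
2. With probability tending to one, $\|L\|\le C\sqrt{n_2}$. The empirical singular value distribution of $L/\sqrt{n_2}$ converges weakly to a deterministic law $\mu_L$. The entries of $N_L$ have a finite fourth moment. At input variance $v$, we have $\mathcal D_L(R)=\sqrt{n_2v}\,f(R/\sqrt{n_2v})$, where $f\in C^1[0,\infty)$ and $f(0)=0$.
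3. The law of $A$ is invariant under right multiplication by orthogonal matrices. The empirical eigenvalue distribution of $AA^T$ converges weakly to the law of a random variable $\theta>0$.

These conditions follow from those in [1]. We have dropped the rotational invariance of $L$, the monotonicity of $f$, and the requirement $f'(0)=0$. As is implicit in [1], the input variances are positive and the denominators of the transfer functions are nonzero.

We use two elementary observations. First, the coefficients in (4) give $\langle W_Z,R-Z\rangle=0$ and $\langle W_Z,R\rangle=|W_Z|^2$. Hence $\langle W_Z,Z\rangle=|W_Z|^2$, and

$$
|E_Z|^2=|Z|^2-|W_Z|^2=|Z|^2-\frac{\langle D-\hat aR,R\rangle^2}{|D-\hat aR|^2}. \tag{5}
$$

Second, let $U$ have i.i.d. entries with a fixed law of finite variance. Let $V$ be independent of $U$, with $\|V\|=O_p(\sqrt{n_2})$. Then

$$
\langle U,V\rangle\to0. \tag{6}
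$$

Indeed, given $V$, the mean is at most $|\mathbb EU_{11}|\,\|V\|/\sqrt n$ in absolute value, and the variance is at most $\operatorname{Var}(U_{11})\|V\|^2/(n_2n)$.

### B. Transfer Function of the Sparse Denoiser

Let $\mathsf S$ and $\mathsf N$ be independent copies of an entry of $S$ and an entry of $N_S$. Put $\mathsf R=\mathsf S+\sqrt v\,\mathsf N$ and $a_S=\mathbb E[\mathsf N\eta(\mathsf R)]/\sqrt v$. Define

$$
\varphi(v)=\mathbb E\mathsf S^2-\frac{\big(\mathbb E[(\eta(\mathsf R)-a_S\mathsf R)\mathsf R]\big)^2}{\mathbb E(\eta(\mathsf R)-a_S\mathsf R)^2}. \tag{7}
$$

As in [1], the notation suppresses the dependence on the law of $\mathsf N$.

**Lemma 1.** *Under Assumptions 1 and 2, the coefficients (4) for $Z=S$ converge, and $|E_S|^2\to\varphi(v_S)$.*

*Proof.* The entries of $S$, $N_S$ and $\eta(R_S)$ are square integrable. Apply the law of large numbers to the inner products in (4) and (5). ∎

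### C. Transfer Function of the Low-Rank Denoiser

Fix $v=v_L$, and put

$$
B=\frac{L}{\sqrt{n_2v}},\qquad G=\frac{N_L}{\sqrt{n_2}},\qquad Y_\lambda=B+\lambda G,\qquad Y=Y_1 .
$$

Let $\nu$ be the limiting eigenvalue distribution of $BB^T$. We quote two standard results.

**(R1)** [18, Theorem 1.1]. For each $\lambda>0$, the empirical eigenvalue distribution of $Y_\lambda Y_\lambda^T$ converges weakly to a deterministic law that depends only on $(\nu,\lambda,\beta)$. This law is determined by the equation

$$
\mathsf m=\int\Big(\frac{x}{1+\lambda^2\beta\mathsf m}-(1+\lambda^2\beta\mathsf m)z+\lambda^2(1-\beta)\Big)^{-1}d\nu(x)
$$

for its Stieltjes transform $\mathsf m=\mathsf m(z)$. The almost sure statement in [18] gives the version in probability by passing to subsequences.

**(R2)** [19]. We have $\|G\|\to1+\sqrt\beta$. If $N_L$ is Gaussian, then also $\mathbb P(\|G\|>2+x)\le e^{-n_2x^2/2}$ for $x>0$ [20, Theorem II.13].

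Thus each $\|Y_\lambda\|$ is bounded by a constant with probability tending to one, and spectral averages of continuous functions converge. Let $\sigma,\hat\sigma$ be independent samples from the limiting singular value distribution of $Y$. Define

$$
H_f(x,y)=\frac{xf(x)-yf(y)}{x^2-y^2}=\frac12\left[\frac{f(x)-f(y)}{x-y}+\frac{f(x)+f(y)}{x+y}\right], \tag{8}
$$

$$
a(f)=(1-\beta)\,\mathbb E\frac{f(\sigma)}{\sigma}+\beta\,\mathbb EH_f(\sigma,\hat\sigma), \tag{9}
$$

where all quotients are extended by continuity.

**Lemma 2 (Correlation with the noise).** *Under Assumptions 1 and 2,*

$$
\Omega_n(f):=\frac1{n_1}\operatorname{tr}\big(G^Tf(Y)\big)\to a(f).
$$

*Proof.* See Appendix A. ∎

With $a=a(f)$, define

$$
\phi(v)=v\left\{\mathbb E\sigma^2-1-\frac{\big(\mathbb E[(f(\sigma)-a\sigma)\sigma]\big)^2}{\mathbb E(f(\sigma)-a\sigma)^2}\right\}
=v\,\frac{\mathbb E\sigma^2\,\mathbb Ef(\sigma)^2-(\mathbb E[\sigma f(\sigma)])^2}{\mathbb E(f(\sigma)-a\sigma)^2}-v. \tag{10}
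$$

**Lemma 3.** *Under Assumptions 1 and 2, $|E_L|^2\to\phi(v_L)$ and $\|E_L\|=O_p(\sqrt{n_2})$.*

*Proof.* Write $R=R_L$ and $D=\sqrt{n_2v}\,f(Y)$. By (R1) and (R2),

$$
|R|^2\to v\,\mathbb E\sigma^2,\qquad \langle R,D\rangle\to v\,\mathbb E[\sigma f(\sigma)],\qquad |D|^2\to v\,\mathbb Ef(\sigma)^2 .
$$

Since $|N_L|^2\to1$ and, by (6), $\langle N_L,L\rangle\to0$, we get $\langle R-L,R\rangle\to v$ and $|L|^2\to v(\mathbb E\sigma^2-1)$. Also $\langle R-L,D\rangle=v\,\Omega_n(f)$, so $\hat a\to a(f)$ by Lemma 2.

Substitution in (5) gives the first claim. The second holds because $\hat a$ and $\hat c$ converge, while $\|Y\|$ and $\|f(Y)\|$ are $O_p(1)$. ∎

### D. Transfer Function of the Linear Denoiser

Define

$$
\psi(v)=\left(\alpha\,\mathbb E\frac{\theta}{v\theta+\sigma_w^2}\right)^{-1}-v. \tag{11}
$$

**Lemma 4.** *Let Assumption 2 hold, and put $e=W-X$ in (2). Suppose that $(e,U)$ is independent of $(A,w)$, with $|e|^2\to v$ and $|U|=O_p(1)$. Then $|E_X|^2\to\psi(v)$ and $\langle E_X,U\rangle\to0$.*

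*Proof.* See Appendix B. ∎

### E. SE for the Overall Algorithm

The functions (7), (10) and (11) are those of [1]. For (7), this follows from $\mathbb E[(\eta(\mathsf R)-a_S\mathsf R)\mathsf N]=0$.

**Theorem 1 (State evolution; [1, Theorem 1]).** *Under Assumptions 1 and 2, for each fixed $t\ge1$ and each $Z\in\{X,S,L\}$, we have $|E_Z^{(t)}|^2\to\tau_Z^{(t)}$, where*

$$
\begin{aligned}
\tau_X^{(t)}&=\psi\big(\tau_S^{(t-1)}+\tau_L^{(t-1)}\big),\\
\tau_S^{(t)}&=\varphi\big(\tau_X^{(t)}+\tau_L^{(t-1)}\big),\\
\tau_L^{(t)}&=\phi\big(\tau_X^{(t)}+\tau_S^{(t-1)}\big),
\end{aligned} \tag{12}
$$

*with $\tau_S^{(0)}=\mathbb E\mathsf S^2$ and $\tau_L^{(0)}=\int x^2\,d\mu_L(x)$.*

*Proof.* We show by induction that $(E_S^{(t)},E_L^{(t)})$ is independent of $(A,w)$ and that

$$
|E_S^{(t)}|^2\to\tau_S^{(t)},\qquad |E_L^{(t)}|^2\to\tau_L^{(t)},\qquad \langle E_S^{(t)},E_L^{(t)}\rangle\to0 .
$$

At $t=0$ the errors are $-S$ and $-L$, so this follows from Assumption 2 and (6).

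Suppose it holds at $t-1$. Apply Lemma 4 with $e=E_S^{(t-1)}+E_L^{(t-1)}$, taking either summand as $U$. We obtain $|E_X^{(t)}|^2\to\tau_X^{(t)}$, and $E_X^{(t)}$ is asymptotically orthogonal to both summands. By (3),

$$
R_S-S=E_X^{(t)}-E_L^{(t-1)},\qquad R_L-L=E_X^{(t)}-E_S^{(t-1)} .
$$

Hence $v_S=\tau_X^{(t)}+\tau_L^{(t-1)}$ and $v_L=\tau_X^{(t)}+\tau_S^{(t-1)}$. Lemmas 1 and 3 give the two new MSEs, and Assumption 1 gives independence from $(A,w)$.

Finally, $E_S^{(t)}$ is a linear combination of $S$, $N_S$ and $\eta(R_S)$ with convergent coefficients. Each of these three matrices has i.i.d. entries and is independent of $E_L^{(t)}$. So (6) and Lemma 3 give $\langle E_S^{(t)},E_L^{(t)}\rangle\to0$. ∎

## IV. Convergence Analysis of State Evolution

As in [1], we now take $\sigma_w=0$ and a partial Haar operator, so that $AA^T=I$ and $\psi(v)=(1/\alpha-1)v$. Then (12) updates the pair $(s,\ell)=(\tau_S,\tau_L)$ by

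$$
T(s,\ell)=\left(\varphi\Big(\frac{s+\ell}{\alpha}-s\Big),\ \phi\Big(\frac{s+\ell}{\alpha}-\ell\Big)\right). \tag{13}
$$

**Assumption 3** ([1, Assumption 4])**.** The functions $\varphi$ and $\phi$ are continuously differentiable and strictly increasing on $[0,\infty)$, and vanish at zero.

Since $\alpha\le1$, the map $T$ is continuous and order preserving on $[0,\infty)^2$.

### A. Necessary and Sufficient Condition for Global Convergence

The functions

$$
h_1(s)=s+\varphi^{-1}(s),\qquad h_2(\ell)=\ell+\phi^{-1}(\ell)
$$

are increasing bijections onto $[0,\infty)$, from $[0,\sup\varphi)$ and $[0,\sup\phi)$ respectively. The suprema may be infinite. Let $P=h_1^{-1}$ and $Q=h_2^{-1}$. Equivalently, $P(u)$ and $Q(u)$ are the unique solutions of

$$
P(u)=\varphi\big(u-P(u)\big),\qquad Q(u)=\phi\big(u-Q(u)\big). \tag{14}
$$

**Lemma 5.** *Under Assumption 3, every orbit of $T$ converges to $(0,0)$ if and only if*

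$$
P(u)+Q(u)<\alpha u\qquad\text{for all }u>0. \tag{15}
$$

*Proof.* Put $z(u)=(P(u),Q(u))$. Comparing (13) with (14) shows that $Tz(u)\le z(u)$ when $P(u)+Q(u)\le\alpha u$, and that $Tz(u)\ge z(u)$ when $P(u)+Q(u)\ge\alpha u$. If (15) fails at some $u>0$, the orbit of $z(u)\ne0$ is therefore nondecreasing and does not tend to zero.

Suppose (15) holds. After one step, any orbit lies in $[0,\sup\varphi)\times[0,\sup\phi)$, hence below $z(u)$ for some $u$. From then on it is dominated by the orbit of $z(u)$, which decreases to a fixed point $(s,\ell)$ of $T$.

Put $u_*=(s+\ell)/\alpha$. The fixed-point equations are (14) at $u_*$, so $(s,\ell)=z(u_*)$ and $P(u_*)+Q(u_*)=\alpha u_*$. By (15), $u_*=0$. ∎

### B. Sufficient Condition for Global Convergence

In [1], the functions $\Psi_1(\cdot,b)$ and $\Psi_2(\cdot,b)$ are defined as the inverses of

$$
\Gamma_1(s,b)=b\,\varphi^{-1}(s)-(1-b)s,\qquad \Gamma_2(\ell,b)=b\,\phi^{-1}(\ell)-(1-b)\ell .
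$$

Note that $\Gamma_i(x,b)=b\,h_i(x)-x$. The three thresholds of [1] are

$$
\alpha_1=\sup_{x>0}\frac{\varphi'(x)}{1+\varphi'(x)},\qquad \alpha_2=\sup_{x>0}\frac{\phi'(x)}{1+\phi'(x)},
$$

$$
\alpha_3=\inf\big\{b\in(0,1):\ \Psi_1(\Psi_2(x,b),b)\le x\ \text{ for all }0<x<\sup\varphi\big\}.
$$

For small $b$, the function $\Gamma_i(\cdot,b)$ need not be injective. Our proof allows $\Psi_i(x,b)$ to be any preimage of $x$, so it covers every choice of branch.

**Theorem 2 (Global convergence; [1, Theorem 2]).** *Suppose that Assumption 3 holds and $\alpha>\max\{\alpha_1,\alpha_2,\alpha_3\}$. Then, for all $\tau_S^{(0)},\tau_L^{(0)}\ge0$, the iteration (13) satisfies $\tau_S^{(t)}\to0$ and $\tau_L^{(t)}\to0$ as $t\to\infty$.*

### C. Proof of Theorem 2

By Lemma 5, it suffices to verify (15). Since $\alpha>\alpha_1$, the function $\Gamma_1(\varphi(x),\alpha)=\alpha x-(1-\alpha)\varphi(x)$ has positive derivative for $x>0$. Thus $\Gamma_1(\cdot,\alpha)$ is increasing. Likewise, $\Gamma_2(\cdot,\alpha)$ is increasing. Since $\alpha>\alpha_3$, some $b<\alpha$ belongs to the set defining $\alpha_3$.

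Suppose that $s=P(u)$ and $\ell=Q(u)$ satisfy $s+\ell\ge\alpha u$ for some $u>0$. Put $\ell'=\Psi_2(s,b)$ and $s'=\Psi_1(\ell',b)$. Then $s'\le s$ by the choice of $b$, and $\ell'>0$ because $s>0$. Consequently,

$$
\ell'=\Gamma_1(s',b)\le\Gamma_1(s',\alpha)\le\Gamma_1(s,\alpha)=\alpha u-s\le\ell ,
$$

and so

$$
s=\Gamma_2(\ell',b)<\Gamma_2(\ell',\alpha)\le\Gamma_2(\ell,\alpha)=\alpha u-\ell\le s .
$$

This contradiction proves (15). ∎

**Remark 1.** Lemma 5 does not use differentiability, and it identifies the exact threshold

$$
\alpha_*=\sup_{u>0}\frac{P(u)+Q(u)}{u}.
$$

Global convergence holds for $\alpha>\alpha_*$ and fails for $\alpha<\alpha_*$. This can be strictly sharper than Theorem 2. For example, suppose that $\varphi=\phi$, that $\varphi(x)\le x/9$ for all $x$, and that $\varphi'$ equals $9$ somewhere. Then $\alpha_*\le0.2$, whereas $\alpha_1\ge0.9$.

## V. Conclusions

We have given short proofs of the two theorems of [1] on ITMP. The low-rank transfer function follows from spectral universality by polynomial interpolation, and global convergence follows from comparison with the curve $(P,Q)$. The same curve gives the exact threshold of the SE. Justifying the decoupling assumption for the actual iterates is a separate problem that we have not addressed.

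## Appendix A: Proof of Lemma 2

After setting $L=0$ on an event of vanishing probability, we may assume that $\|B\|$ is bounded by a constant. Both $\Omega_n(f)$ and $a(f)$ are linear in $f$. We first take $f(x)=x^{2d+1}$ with $d\ge0$, so that $f(Y)=(YY^T)^dY$.

*Step 1: The limit exists and does not depend on the noise law.* The function

$$
F_n(\lambda)=\frac1{n_1}\operatorname{tr}(Y_\lambda Y_\lambda^T)^{d+1}
$$

is a polynomial of degree at most $2d+2$, and $F_n'(1)=(2d+2)\,\Omega_n(f)$. By Lagrange interpolation, $F_n'(1)$ is a linear combination of $F_n(1),\dots,F_n(2d+3)$, with coefficients depending only on $d$.

By (R1) and (R2), each of these values converges to a constant that does not depend on the law of $N_L$. The same is therefore true of $\Omega_n(f)$.

*Step 2: The value of the limit.* By Step 1, we may take $N_L$ Gaussian. Integration by parts gives

$$
\mathbb E\,\Omega_n(f)=\frac1{n_1n_2}\,\mathbb E\sum_{i,j}\frac{\partial f(Y)_{ij}}{\partial Y_{ij}} .
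$$

Apply the product rule to $f(Y)=YY^TY\cdots Y$. A factor $Y$ standing between matrices $U$ and $V$ contributes $\sum_{i,j}U_{ii}V_{jj}=\operatorname{tr}U\operatorname{tr}V$. Each of the $d$ factors $Y^T$ contributes $\sum_{i,j}U_{ij}V_{ij}=\operatorname{tr}(YY^T)^d$. Thus

$$
\sum_{i,j}\frac{\partial f(Y)_{ij}}{\partial Y_{ij}}=\sum_{p=0}^d\operatorname{tr}(YY^T)^p\operatorname{tr}(Y^TY)^{d-p}+d\operatorname{tr}(YY^T)^d .
$$

Put $\kappa_p=n_1^{-1}\operatorname{tr}(YY^T)^p$. The trace of $(Y^TY)^p$ equals $n_1\kappa_p$ for $p\ge1$, and equals $n_2$ for $p=0$. Hence

$$
\mathbb E\,\Omega_n(f)=\mathbb E\left[\frac{n_1}{n_2}\sum_{p=0}^d\kappa_p\kappa_{d-p}+\frac{n_2-n_1+d}{n_2}\,\kappa_d\right].
$$

By the Gaussian tail bound in (R2), the random variables on both sides are uniformly integrable. Since $\kappa_p\to\mathbb E\sigma^{2p}$, the limit of $\Omega_n(f)$ is

$$
\beta\,\mathbb E\sum_{p=0}^d\sigma^{2p}\hat\sigma^{2(d-p)}+(1-\beta)\,\mathbb E\sigma^{2d}.
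$$

By (8) and (9), this equals $a(f)$. The lemma therefore holds for all odd polynomials.

*Step 3: General $f$.* Choose $C_0$ such that $\|G\|,\|Y\|\le C_0$ with probability tending to one. Then $\sigma,\hat\sigma\le C_0$ as well.

Fix $\varepsilon>0$. Apply the Weierstrass theorem to $x\mapsto f'(\sqrt x)$ and integrate. This yields an odd polynomial $\pi$ such that $g=f-\pi$ satisfies $g(0)=0$ and $|g'|\le\varepsilon$ on $[0,C_0]$. With probability tending to one,

$$
|\Omega_n(g)|\le\|G\|\,\|g(Y)\|\le C_0^2\varepsilon .
$$

Moreover, $|g(x)/x|\le\varepsilon$, and the second form of (8) gives $|H_g|\le\varepsilon$. So $|a(g)|\le\varepsilon$. Since $\Omega_n(\pi)\to a(\pi)$ and $\varepsilon$ is arbitrary, $\Omega_n(f)\to a(f)$. ∎

## Appendix B: Proof of Lemma 4

By (2), $E_X=Ke+\xi$, where $K=I-MA/q$ and $\xi=Mw/q$. Let $\theta_1,\dots,\theta_n$ be the eigenvalues of $A^TA$, and put

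$$
r_i=\frac{\theta_i}{v\theta_i+\sigma_w^2}\in[0,1/v],
$$

with $r_i=0$ when $\theta_i=0$. Then $q=\frac1n\sum_ir_i\to\alpha\,\mathbb E[\theta/(v\theta+\sigma_w^2)]>0$.

The symmetric matrix $K$ has eigenvalues $1-r_i/q$, and hence trace zero. Given $A$, the vector $\xi$ is centered Gaussian, with covariance eigenvalues $r_i(1-vr_i)/q^2$. Both sets of eigenvalues are uniformly $O_p(1)$.

For $J\in\{K,K^2\}$, we claim that

$$
\langle U,Je\rangle-\frac{\operatorname{tr}J}{n}\langle U,e\rangle\to0. \tag{16}
$$

By polarization, it suffices to treat $U=e$. The law of $J$ is invariant under orthogonal conjugation, so we may replace $e$ by $|e|\,g/|g|$, where $g$ is an independent standard Gaussian vector. Given $J$, the variable $\langle g,Jg\rangle$ has mean $\operatorname{tr}J/n$ and variance at most $2\|J\|^2/n$. Since $|g|\to1$, (16) follows.

Conditionally on $(A,e,U)$, Chebyshev's inequality also gives

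$$
\langle\xi,U\rangle\to0,\qquad \langle\xi,Ke\rangle\to0,\qquad |\xi|^2-\frac1n\sum_i\frac{r_i(1-vr_i)}{q^2}\to0 .
$$

Combining these limits with (16), we obtain $\langle E_X,U\rangle\to0$ and

$$
|E_X|^2=\frac1n\sum_i\left[v\Big(1-\frac{r_i}{q}\Big)^2+\frac{r_i(1-vr_i)}{q^2}\right]+o_p(1)=\frac1q-v+o_p(1).
$$

The right side converges to $\psi(v)$. ∎
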